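\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\ep}{Erd\H{o}s--P\'osa }

\begin{document}
\title[Tight Erd\H{o}s--P\'osa bounds for cycles modulo a prime power]{Tight Erd\H{o}s--P\'osa bounds for cycles of prescribed length modulo a prime power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if the additive order of $\ell$ modulo $m$ is a power of an odd prime, then every graph has $k$ disjoint cycles of length $\ell$ modulo $m$, or $O(k\log k)$ vertices meeting all such cycles. The bound is optimal, and was previously known for $\ell=0$. This determines the order of the \ep function, whenever one exists, for every residue modulo a prime power. We obtain the same bound, with an absolute constant, for nonzero cycles in graphs labelled by any abelian group without elements of order two.
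\end{abstract}
\maketitle

\section{Introduction}
Call $f$ an \emph{\ep function} for a family $\mathcal F$ of graphs if every graph without $k$ vertex-disjoint subgraphs in $\mathcal F$ has a set of at most $f(k)$ vertices meeting all its subgraphs in $\mathcal F$. Erd\H{o}s and P\'osa \cite{EP} showed that cycles have such a function of order $k\log k$, and that this order cannot be lowered.

Dejter and Neumann-Lara \cite{DN} asked in 1988 for which $\ell$ and $m$ the cycles of length $\ell$ modulo $m$ have an \ep function. Thomassen \cite{T88} found one for $\ell=0$. Wollan \cite{W} found one for cycles of nonzero length modulo an odd number, and Thomas and Yoo \cite{TY} for each residue modulo an odd prime power. The full answer is due to Gollin, Hendrey, Kwon, Oum, and Yoo \cite{GHKOY}: a function exists exactly when the order of $\ell$ in $\Z/m\Z$ is odd and has at most two distinct prime divisors.

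How fast these functions must grow is understood only for $\ell=0$. There Chekuri and Chuzhoy \cite{CC} proved the bound $k(\log k)^{O(1)}$, and Cames van Batenburg, Huynh, Joret, and Raymond \cite{CHJR} proved the optimal bound $O(k\log k)$. Both proofs use that every graph of large treewidth has a cycle of length $0$ modulo $m$, which is false for every other residue. To our knowledge, no near-linear bound was known for any nonzero residue, nor for the theorem of Wollan. We prove the optimal one.

\begin{theorem}\label{thm:mod}
Suppose that the order of $\ell$ in $\Z/m\Z$ is $p^a$, where $p$ is an odd prime and $a\ge0$. Then the cycles of length $\ell$ modulo $m$ have an \ep function of order $O(k\log k)$, and none of order $o(k\log k)$.
\end{theorem}

Together with \cite{GHKOY}, this gives a dichotomy for every modulus with at most one odd prime divisor: either there is no \ep function, or the best one has order $k\log k$.

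We work in a more general setting. For an abelian group $\G$, a \emph{$\G$-labelled graph} is an undirected graph $G$ with a map $\g:E(G)\to\G$. The \emph{length} $\g(J)$ of a subgraph $J$ is the sum of the labels of its edges. Given $\Lambda\subseteq\G$, a cycle is \emph{allowable} if its length lies in $\Lambda$. Put
\[H=H_\Lambda:=\{a\in\G:\langle a\rangle\cap\Lambda=\emptyset\}.\]

\begin{theorem}\label{thm:main}
Suppose that one of the following holds.
\begin{enumerate}
\item $\G$ is finite, and $H_\Lambda$ is empty or is a subgroup of odd index.
\item $\G$ has no element of order two, and $\Lambda=\G\setminus\{0\}$.
\end{enumerate}
Then there is a constant $c$ such that every $\G$-labelled graph has $k$ disjoint allowable cycles, or a set of at most $ck\log k$ vertices meeting all allowable cycles. In case (1) the constant depends only on $\G$, and in case (2) it is absolute.
\end{theorem}

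Our starting point is the idea behind the work of Kwon and Yoo \cite{KY} on $A$-paths, which develops methods of \cite{GHKKO,GHKOY,TY}. They attach handles to a wall for as long as the handle lengths generate a larger subgroup. When this stops, deleting a bounded set of vertices leaves a 3-block that is balanced modulo that subgroup. They apply this to one wall whose order grows with $k$. We apply it with constant parameters, inside many small disjoint subgraphs. Used this way, it turns the arithmetic problem into one of connectivity: a subgraph has an allowable cycle once it has enough paths of length outside $H$ whose ends are well attached to a single tangle.

Two further ingredients are adapted from earlier work. The breadth-first layering in Lemma~\ref{lem:peel} follows Fiorini, Joret, Theis, and Wood \cite{FJTW}, and the rounding in Claim~\ref{cl:lp} is the standard random-radius argument, as in \cite{CKR}. The plan of building highly connected pieces in boundedly many rounds, and losing a logarithm only once, is also present in \cite{CHJR}.

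Our method does not cover the remaining case of \cite{GHKOY}, where the order of $\ell$ has two odd prime divisors. There one needs paths of two different kinds in the same tangle, and we do not know how to arrange this disjointly.

\begin{conjecture}
Whenever the cycles of length $\ell$ modulo $m$ have an \ep function, they have one of order $O(k\log k)$.
\end{conjecture}

\subsection{Special cases}
\subsubsection{A prescribed residue}\label{sec:residue}
Let $\ell$ and $m$ be as in Theorem~\ref{thm:mod}. Label every edge by $1\in\Z/m\Z$ and let $\Lambda=\{\ell\}$. If $\ell=0$, then $H=\emptyset$. Otherwise write $\Z/m\Z=P\times P'$, where $P$ is the Sylow $p$-subgroup, so that $\ell\in P$. The subgroups of $P$ form a chain; let $P_0$ be the largest one avoiding $\ell$. Then $H=P_0\times P'$, which has odd index. So Theorem~\ref{thm:main}(1) gives the upper bound in Theorem~\ref{thm:mod}. The lower bound is Proposition~\ref{prop:lower}.

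\subsubsection{Nonzero cycles}
Theorem~\ref{thm:main}(2) is Wollan's theorem \cite{W} with an optimal bound. For odd $m$ it applies to the cycles whose length is not divisible by $m$, with a constant independent of $m$. Taking $\G=\Z$ and labels in $\{0,1\}$ recovers the $O(k\log k)$ bound of Pontecorvi and Wollan \cite{PW} for cycles through a prescribed set.

\subsection{Paper outline}
Section~\ref{sec:prelim} collects the tools we use. Section~\ref{sec:layouts} introduces layouts, states our structure theorem (Theorem~\ref{thm:structure}), and derives Theorem~\ref{thm:main} from it. The lemmas for the structure theorem are in Section~\ref{sec:lemmas}, and its proof is in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite and loopless, and may have parallel edges. We write $[n]=\{1,\dots,n\}$, and logarithms have base $2$. For a labelled graph $G$, let $\nu=\nu(G)$ be the maximum number of disjoint allowable cycles. A \emph{hitting set} is a vertex set meeting all allowable cycles, and $\tau=\tau(G)$ is the minimum size of one. From now on $\G$ and $\Lambda$ are as in Theorem~\ref{thm:main}. In case (2) we have $H=\{0\}$. Thus in both cases $H$ is empty or a subgroup, $H\cap\Lambda=\emptyset$, and $2a\in H$ implies $a\in H$.

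\subsection{Tangles and 3-blocks}
A \emph{separation} of a graph $J$ is a pair $(A,B)$ of vertex sets with $J[A]\cup J[B]=J$; its \emph{order} is $|A\cap B|$. A \emph{tangle of order $\theta$} contains exactly one of $(A,B)$ and $(B,A)$ for each separation of order less than $\theta$, and has no three members $(A_i,B_i)$ with $J[A_1]\cup J[A_2]\cup J[A_3]=J$. The first entries of its members are its \emph{small sides}.

Let $V(B)$ be a maximal vertex set, no two vertices of which can be separated by deleting at most two other vertices, and suppose that $|V(B)|\ge4$. The corresponding \emph{3-block} $B$ has an edge $xy$ with label $a$ whenever $J$ has a path of length $a$ between $x,y\in V(B)$ with no internal vertex in $V(B)$. The graph $B$ is 3-connected, and each component of $J-V(B)$ has at most two neighbours in $V(B)$. For a subgroup $\G'$, we call $B$ \emph{$\G'$-balanced} if each of its cycles on at least three vertices has length in $\G'$.

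If $\cT$ is a tangle of order at least $|Z|+4$, then $J-Z$ has a unique 3-block $B$ such that no small side contains $V(B)\cup Z$ \cite[Lemma 2.9]{TY}. We call it the \emph{$\cT$-large} 3-block of $J-Z$.

\subsection{Group-labelled graphs}
We use the result of Kwon and Yoo in the following form.

\begin{theorem}[\cite{KY}]\label{thm:KY}
For every finite abelian group $\G$ there are integers $z$ and $\theta\ge z+4$ with the following property. If $\cT$ is a tangle of order $\theta$ in a $\G$-labelled graph $J$, then there are a subgroup $\G'$ and a set $Z$ of at most $z$ vertices such that
\begin{enumerate}[label=(\roman*)]
\item every element of $\G'$ is the length of a cycle of $J$, and
\item the $\cT$-large 3-block of $J-Z$ is $\G'$-balanced.
\end{enumerate}
\end{theorem}

This is \cite[Lemma 4.1]{KY}, applied to a wall dominated by $\cT$, which exists by \cite{RST}. That lemma provides (ii), with $|Z|$ bounded independently of the order of the wall. It also provides a large subwall whose paths between nails have length $0$, and disjoint non-mixing handlebars of size at least $|\G|$ on it. The handles in the $i$-th handlebar have a common length $g_i$, and the $g_i$ generate $\G'$. For any $d_i\in[|\G|]$, Lemmas 2.8 and 3.1 of \cite{KY} give a cycle in this structure using exactly $d_i$ handles of the $i$-th handlebar. Its length is $\sum d_ig_i$, which gives (i).

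\begin{lemma}\label{lem:local}
There are integers $z$ and $\theta\ge z+4$ such that the following holds. If $J$ has a tangle $\cT$ of order $\theta$ and no allowable cycle, then there is a set $Z$ of at most $z$ vertices such that every path of $J-Z$ with both ends in the $\cT$-large 3-block has length in $H$. In case (2) of Theorem~\ref{thm:main} we may take $z=0$ and $\theta=4$.
\end{lemma}
\begin{proof}
In case (1), take $Z$ and $\G'$ from Theorem~\ref{thm:KY}. By (i), $\G'\cap\Lambda=\emptyset$, so $\G'\subseteq H$. In case (2), take $Z=\emptyset$ and $\G'=\{0\}$; a cycle on at least three vertices of a 3-block expands to a cycle of $J$ of the same length. So in both cases the $\cT$-large 3-block $B$ of $J-Z$ is $\G'$-balanced and $\G'\subseteq H$.

The ends of an edge $e$ of $B$ are joined in $B$ by two internally disjoint paths $P_1,P_2$ with at least two edges each. Hence
\[2\g(e)=\g(P_1+e)+\g(P_2+e)-\g(P_1\cup P_2)\in\G'.\]
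A path $P$ of $J-Z$ with ends in $V(B)$ splits into subpaths corresponding to edges of $B$. So $2\g(P)\in H$, and therefore $\g(P)\in H$.
\end{proof}

\subsection{Linked sets and trees}
Fix $T\subseteq V(G)$. For $U\subseteq V(G)$, let $\rho(U)$ be the maximum number of disjoint $U$--$T$ paths, where one-vertex paths are allowed. We say that $U$ is \emph{linked to $T$} if $\rho(U)=|U|$. The function $\rho$ is the rank function of a matroid on $V(G)$, a gammoid \cite[Section 2.4]{Ox}. For $X\subseteq V(G)$, put $\rho_X(U)=\rho(U\cup X)-\rho(X)$. This is the rank function after contracting $X$. In particular it is subadditive, and adding a vertex raises it by at most one. We apply $\rho_X$ to subgraphs through their vertex sets.

\begin{lemma}\label{lem:chop}
A tree of maximum degree at most $\Delta\ge1$ with at least $D\ge1$ distinguished vertices can be split, by deleting edges, into subtrees having between $D$ and $\Delta D$ distinguished vertices each.
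\end{lemma}
\begin{proof}
If some edge has at least $D$ distinguished vertices on each side, delete it and use induction. Otherwise some vertex has at most $D-1$ of them in each branch, so there are at most $1+\Delta(D-1)\le\Delta D$ in total.
\end{proof}

\section{Layouts}\label{sec:layouts}
A \emph{gadget} is a subgraph $O$ made of a path $P$ with $\g(P)\notin H$, six trees called \emph{arms}, and one edge joining each arm to an end of $P$. The two ends of $P$ are distinct and are called the \emph{ends} of $O$. Each end has three arms, which are pairwise disjoint and avoid that end. No other disjointness is required within $O$. We number the arms from $1$ to $6$.

A \emph{layout of depth $r$} consists of a family of disjoint gadgets, a family of disjoint trees called \emph{cells}, and some paths called \emph{legs}. Each gadget $O$ has all its vertices in one cell, its \emph{home}. For each \emph{level} $j\in[r]$ and each arm of $O$ there are three legs. Each starts in that arm and ends in a cell, called its \emph{target}. The \emph{list} $L(O)$ consists of the home of $O$ and the targets of its legs, so $|L(O)|\le18r+1$. The \emph{body} of $O$ is the union of $O$ and its legs. We require the following.
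\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} All legs of the same level, over all gadgets, are pairwise disjoint.
\item\label{L2} Two legs of the same gadget with different levels have different targets.
\item\label{L3} Every vertex of the body of $O$ lies in a cell of $L(O)$.
\end{enumerate}
The layout is \emph{$\Delta$-bounded} if every cell has maximum degree at most $\Delta$ and belongs to at most $\Delta$ lists.

Our structure theorem says that if the hitting number is not linear in the packing number, then there is a layout with linearly many gadgets and far fewer cells.

\begin{theorem}\label{thm:structure}
For all positive integers $r$ and $d$ there are $\Delta$ and $c$, depending only on $r$ and $d$, such that every $\G$-labelled graph satisfies one of the following.
\begin{enumerate}
\item $\tau\le c\nu$.
\item There is a $\Delta$-bounded layout of depth $r$ with $n\ge\tau/c$ gadgets and at most $n/d$ cells.
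\end{enumerate}
\end{theorem}

We prove it in Sections~\ref{sec:lemmas} and~\ref{sec:proof}. Here we show that such a layout contains many disjoint allowable cycles. The logarithm enters in the next lemma and nowhere else.

\begin{lemma}\label{lem:peel}
For all positive integers $q,s,M$ there is $d_0$ with the following property. Let $\cA,\cC$ be nonempty finite sets with $|\cA|\ge d_0|\cC|$, and let $f_1,\dots,f_q:\cA\to\cC$. Let $I$ be the bipartite graph on $\cA\sqcup\cC$ joining each $O\in\cA$ to $f_1(O),\dots,f_q(O)$. Then there is $\cB\subseteq\cA$ of size $M$ such that, for each $i\in[q]$, either
\begin{enumerate}[label=(\roman*)]
\item $f_i$ is constant on $\cB$, or
\item $f_i$ is injective on $\cB$, and $I$ has $s$ disjoint connected subgraphs, each with between $2$ and $2M\log(2|\cC|)$ vertices, and each containing a neighbour of $f_i(O)$ for every $O\in\cB$.
\end{enumerate}
\end{lemma}
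\begin{proof}
Let $d_0=(3q)^{qs}M^{2^q}$. We repeatedly shrink $\cA$ and retire indices. Let $\cC(\cA)$ be the set of values $f_i(O)$ with $O\in\cA$ and $i$ not retired. Suppose that some index is not retired and that $|\cA|\ge d|\cC(\cA)|$, as holds initially with $d=d_0$.

Pass to a minimal nonempty subset of $\cA$ satisfying this inequality, and consider only the edges of $I$ given by this subset and by indices not yet retired. Every $W\subseteq\cC(\cA)$ now has at least $d|W|$ neighbours, since otherwise we could delete those neighbours.

Choose a root in $\cC(\cA)$. Let $W_j$ be the set of elements of $\cC(\cA)$ at distance $2j$ from it, and let $\cA_j$ be the set of elements of $\cA$ at distance $2j+1$. Each member of $\cA_j$ has a neighbour in $W_j$, and has all its neighbours in $W_j\cup W_{j+1}$. Put $W_{\le t}=W_0\cup\dots\cup W_t$, and take the least $t$ with $|W_{\le t+1}|\le2|W_{\le t}|$. Then $t\le\log|\cC|$, the sets $W_0,\dots,W_t$ are nonempty, and
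\[\sum_{j\le t}|\cA_j|\ \ge\ d\,|W_{\le t}|\ \ge\ \frac d3\sum_{j\le t}\bigl(|W_j|+|W_{j+1}|\bigr).\]
So $|\cA_j|\ge\frac d3(|W_j|+|W_{j+1}|)$ for some $j\le t$. For some index $i$ that is not retired, at least $|\cA_j|/q$ members $O$ of $\cA_j$ have $f_i(O)\in W_j$. Replace $\cA$ by these members and $d$ by $d/(3q)$.

If $j=0$, then $f_i$ is now constant, and we retire $i$. Otherwise we assign to $i$ the ball of radius $2j-1$ around the root, and we retire $i$ once it has $s$ balls. This ball is disjoint from the new $\cA$ and from $W_j\cup W_{j+1}$. Hence it is disjoint from all later balls.

All indices are retired after at most $qs$ steps, and then $|\cA|\ge M^{2^q}$. Any function on a set of size $m^2$ is constant or injective on a subset of size $m$. So there is $\cB\subseteq\cA$ of size $M$ on which each $f_i$ is constant or injective. If $f_i$ is not constant on $\cB$, then $i$ has $s$ balls. In each of them take, for every $O\in\cB$, a shortest path from a neighbour of $f_i(O)$ to the root. The union of these paths is a subgraph as in (ii).
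\end{proof}

\begin{proposition}\label{prop:cycle}
There are constants $r$, $d_0$, and $c_1$, depending only on the integer $\theta$ of Lemma~\ref{lem:local}, with the following property. Consider a layout of depth $r$ with cell set $\cC\ne\emptyset$, and a set $\cA$ of at least $d_0|\cC|$ of its gadgets. Then there are at most $c_1\log(2|\cC|)$ gadgets in $\cA$ such that the cells in their lists cover the vertices of an allowable cycle.
\end{proposition}
\begin{proof}
Let $r=\theta$, $q=18r$, $s=\theta(r+2)$, and $M=3s$. Number the legs of each gadget from $1$ to $q$, level by level, and let $f_i(O)$ be the target of the $i$-th leg of $O$. Apply Lemma~\ref{lem:peel} to obtain $d_0$ and $\cB$. For each subgraph of $I$ given by (ii), the union of its cells and of the bodies of its gadgets is a connected subgraph of $G$, which we call a \emph{connector} for $i$. It meets $f_i(O)$ for every $O\in\cB$.

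Let $J$ be the union of all connectors and of the bodies and targets of the gadgets in $\cB$. By \ref{L3}, $V(J)$ is covered by the lists of at most $M+2qsM\log(2|\cC|)$ gadgets. It remains to find an allowable cycle in $J$.

\begin{claim}\label{cl:big}
For every $X\subseteq V(J)$ with $|X|<\theta$, some component $K_X$ of $J-X$ contains the bodies of more than $M-s$ gadgets of $\cB$. Moreover, $K_X$ contains every target of a gadget of $\cB$ that avoids $X$.
\end{claim}
\begin{proof}
The set $X$ meets fewer than $\theta$ cells and, by \ref{L1}, fewer than $\theta(r+1)$ bodies. Call $i$ \emph{intact} if $f_i(O)$ avoids $X$ for some $O\in\cB$. By \ref{L2}, every gadget has a level whose targets all avoid $X$, so an intact index exists.

Let $i$ be intact. We show that the cells $f_i(O)$ with $O\in\cB$ that avoid $X$ lie in a single component $K^i$ of $J-X$. This is clear if $f_i$ is constant. Otherwise no two of the $s$ connectors for $i$ share a cell or a gadget, so one of them avoids $X$, and it joins all these cells.

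In both cases $f_i(O)$ meets $X$ for fewer than $\theta$ gadgets $O\in\cB$. Hence $K^i$ contains the bodies of more than $M-\theta-\theta(r+1)=M-s$ gadgets of $\cB$. As $M>2s$, the component $K^i$ is the same for all intact $i$.
\end{proof}

Let $\cT$ consist of the separations $(A,B)$ of $J$ of order less than $\theta$ with $V(K_{A\cap B})\subseteq B$. Since $M=3s$, any three components $K_X$ contain a common body. So $\cT$ is a tangle.

Suppose that $J$ has no allowable cycle. Take $Z$ from Lemma~\ref{lem:local}, and let $B$ be the $\cT$-large 3-block of $J-Z$. As $z(r+1)<M$, some $O\in\cB$ has a body avoiding $Z$. The path of $O$ has length outside $H$, so one of its ends $w$ is not in $V(B)$.

Let $Q$ be the component of $J-Z-V(B)$ containing $w$, and let $Z'$ be the set of its neighbours in $V(B)$. Then $|Z'|\le2$. Put $X=Z\cup Z'$, so that $|X|<\theta$ and $Q$ is a component of $J-X$. One of the three arms at $w$ avoids $X$. By \ref{L2}, there is a level at which all targets of $O$ avoid $X$. By \ref{L1}, one of the three legs of that level from this arm avoids $X$. Claim~\ref{cl:big} now shows that $w\in V(K_X)$, that is, $Q=K_X$. But then $V(J)\setminus V(Q)$ is a small side containing $V(B)\cup Z$, a contradiction.
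\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:structure}]
We may assume that $\nu\ge1$, and it suffices to show that $\tau=O(\nu\log(2\nu))$. Take $r,d_0,c_1$ from Proposition~\ref{prop:cycle}, and apply Theorem~\ref{thm:structure} with $r$ and $d=2d_0$. We are done in its first outcome, so consider a layout as in the second.

While at least $n/2$ gadgets remain, apply Proposition~\ref{prop:cycle} to them. It gives an allowable cycle covered by at most $(18r+1)c_1\log(2n)$ cells. Discard every gadget whose list contains one of these cells. The cycles found in this way are disjoint, and each step discards at most $\Delta(18r+1)c_1\log(2n)$ gadgets. Hence $n=O(\nu\log(2n))$, which implies $n=O(\nu\log(2\nu))$. Finally, $\tau\le cn$. All constants depend only on $\theta$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\ell$ and $m$ be as in Theorem~\ref{thm:mod}. The cycles of length $\ell$ modulo $m$ have no \ep function of order $o(k\log k)$.
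\end{proposition}
\begin{proof}
Since $\ell$ has odd order, it is congruent modulo $m$ to an even integer. By a theorem of Thomassen \cite{T83}, every simple graph of minimum degree at least $4m(m+1)$ therefore has a cycle of length $\ell$ modulo $m$. Let $D=16m(m+1)$. There are $D$-regular graphs with arbitrarily many vertices $n$ and girth $\Omega(\log n)$ \cite{ES}. Such a graph has only $O(n/\log n)$ disjoint cycles. Deleting at most $n/4$ vertices leaves at least $Dn/4$ edges, and hence a subgraph of minimum degree at least $D/4$. So $\tau>n/4$.
\end{proof}

\section{Proof outline and lemmas}\label{sec:lemmas}
We begin with a sketch of the proof of Theorem~\ref{thm:structure}. Let $T$ be a minimum hitting set. If a few vertices break a large set linked to $T$ into bounded groups, then many of the resulting components contain allowable cycles (Lemma~\ref{lem:sep}). Each later construction can fail only in this way.

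We first extract linearly many disjoint gadgets from allowable cycles (Lemmas~\ref{lem:onegadget} and~\ref{lem:gadgets}). Their arms carry marks linked to $T$. We then group the gadgets into cells (Lemma~\ref{lem:first}), and add the legs one level at a time (Lemma~\ref{lem:deepen}). The fraction of gadgets surviving a level does not depend on the size of the cells. This allows us to choose the cells so large at the start that they remain far less numerous than the gadgets.

Throughout this section, fix a $\G$-labelled graph $G$, a hitting set $T$ of size $\tau$, and a depth $r$. Ranks are taken with respect to $T$. Put
\[h=18r+1,\qquad \kappa=2\cdot10^5h,\qquad \mu=12\kappa.\]

\begin{lemma}\label{lem:sep}
Let $U$ be linked to $T$, and let $Y\subseteq V(G)$. If every component of $G-Y$ contains at most $M$ vertices of $U$, then $|U|\le2|Y|+M\nu$.
\end{lemma}
\begin{proof}
Let $T_0$ consist of the vertices of $T$ in components of $G-Y$ that have no allowable cycle. Then $(T\setminus T_0)\cup Y$ is a hitting set, so $|T_0|\le|Y|$. At most $\nu$ components have an allowable cycle, and they contain at most $M\nu$ vertices of $U$. Take $|U|$ disjoint $U$--$T$ paths. The path from any other vertex of $U$ meets $Y$ or ends in $T_0$.
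\end{proof}

\begin{lemma}\label{lem:onegadget}
Let $X\subseteq V(G)$, and let $C$ be an allowable cycle of $G-X$ with $\rho_X(C)\ge16\mu$. Then one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item There are $x,y\in V(C)$ such that two components of $G-X-\{x,y\}$ each meet $C$ and contain at least $\mu$ vertices of $T$.
\item $G-X$ contains a gadget $O$ of maximum degree at most $7\mu$ with $\rho_X(O)\le26\mu$, each arm of which contains a set $U$ with $\rho_X(U)=|U|=\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (i) fails. In this proof, rank means $\rho_X$. Walk around $C$, cutting off a subpath whenever its rank reaches $2\mu$, and add the remainder to the last subpath. This partitions $V(C)$ into at least eight \emph{arcs}, each of rank between $2\mu$ and $4\mu$.

Call $w\in V(C)$ \emph{anchored} if $G-X-w$ has three disjoint connected subgraphs, each of rank at least $\mu$ and each containing a neighbour of $w$.

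\begin{claim}
Any four consecutive arcs contain an anchored vertex.
\end{claim}
\begin{proof}
Let $A_1,\dots,A_6$ be consecutive arcs, with their vertices ordered along $C$. Suppose that no vertex of $A_2\cup\dots\cup A_5$ is anchored. An \emph{ear} is a path of $G-X$ with distinct ends on $C$, no other vertex on $C$, and no edge of $C$. We have:
\begin{equation}\label{eq:ear}
\text{an ear with an end $w\in A_i$, where $2\le i\le5$, has its other end in $A_{i-1}\cup A_i\cup A_{i+1}$.}
\end{equation}
Otherwise $w$ is anchored by the following three subgraphs: the part of $C$ before $w$ back through $A_{i-1}$, the part after $w$ through $A_{i+1}$, and the ear minus $w$ together with the arc containing its other end.

Let $i\in\{3,5\}$. An ear \emph{jumps} $v\in A_i$ if its ends lie in $A_{i-1}\cup A_i\cup A_{i+1}$, one before $v$ and one after. We show that some vertex of $A_i$ is not jumped.

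Suppose that all are. Among the ears jumping the first vertex $v_0$ of $A_i$, choose $E$ with its later end $v_1$ as late as possible. Its earlier end $w$ lies in $A_{i-1}$, so $v_1\in A_i$ by \eqref{eq:ear}. Let $Q$ be the subpath of $C$ strictly between $w$ and $A_{i+1}$; it contains $A_i$. Every vertex $v$ of $Q$ lies strictly between the ends of an ear with both ends in $\{w\}\cup Q\cup A_{i+1}$. Indeed, we can use $E$ if $v$ precedes $v_1$. Otherwise we use an ear jumping $v$, which by the choice of $E$ does not start before $v_0$.

Consider the union of these ears and the subpath of $C$ from $w$ through $A_{i+1}$. In it, $w$ has no neighbour in $A_{i+1}$ by \eqref{eq:ear}, and no single vertex outside $\{w\}\cup A_{i+1}$ separates $w$ from $A_{i+1}$. By Menger's theorem it contains two $w$--$A_{i+1}$ paths with disjoint nonempty interiors $P_1,P_2$.

If $Q$ avoids $P_1\cup P_2$, let $B_1=Q$ and $B_2=P_2$. Otherwise add each component of $Q-(P_1\cup P_2)$ to one of $P_1,P_2$ in which it has a neighbour. This gives disjoint connected sets $B_1\supseteq P_1$ and $B_2\supseteq P_2$ covering $Q$. By subadditivity and symmetry, we may assume that $B_1$ has rank at least $\mu$. In either case $w$ is anchored by $B_1$, by $B_2\cup A_{i+1}$, and by the part of $C$ before $w$ back through $A_{i-2}$. This is a contradiction.

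So there are $x\in A_3$ and $y\in A_5$ that are not jumped. By \eqref{eq:ear}, an ear with an end strictly between $x$ and $y$ has its other end between $x$ and $y$ inclusive. Hence $A_1$ and $A_4$ lie in different components of $G-X-\{x,y\}$. Let $K$ be either of them. A minimum $X$--$T$ separator, together with $x$, $y$, and $T\cap V(K)$, separates $X\cup V(K)$ from $T$. Thus $2\mu\le\rho_X(K)\le2+|T\cap V(K)|$, and (i) holds, a contradiction.
\end{proof}

There are at least two anchored vertices, and they divide $C$ into paths, each contained in at most five arcs. We have $\g(C)\notin H$, and $H$ is empty or a subgroup. So one of these paths $P$ has $\g(P)\notin H$. Its rank is at most $20\mu$.

Consider one of the six subgraphs anchoring the ends of $P$. Starting from a neighbour of the relevant end, grow a connected subgraph inside it, one vertex at a time, until the rank is exactly $\mu$. Choose in it a set $U$ with $\rho_X(U)=|U|=\mu$. As an arm, take a minimal tree in it containing $U$ and that neighbour. The resulting gadget has rank at most $26\mu$. Each arm has at most $\mu+1$ leaves, so the maximum degree is at most $6(\mu+1)+8\le7\mu$.
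\end{proof}

A \emph{marked family} is a family of disjoint gadgets of maximum degree at most $7\mu$, with $\mu$ distinct vertices, called \emph{marks}, chosen in each arm. We require that for each $j\in[6]$, the set of all marks of all $j$-th arms is linked to $T$.

\begin{lemma}\label{lem:gadgets}
There is a marked family of $N$ gadgets with $\tau\le32\mu\nu+52\mu N$.
\end{lemma}
\begin{proof}
Start with $X=\emptyset$. While $G-X$ has an allowable cycle $C$, perform one of the following steps. By Lemma~\ref{lem:onegadget}, one is always available.
\begin{enumerate}
\item If $\rho_X(C)<16\mu$, add $V(C)$ to $X$.
\item In outcome (i) of that lemma, add $x$ and $y$ to $X$.
\item In outcome (ii), keep the gadget $O$, use the sets $U$ as marks, and add $V(O)$ to $X$.
\end{enumerate}
The gadgets kept are disjoint. The marks of a new arm are independent after contracting $X$, and $X$ contains all earlier marks. So the gadgets form a marked family, of size $N$ say.

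Step (1) occurs at most $\nu$ times. Consider the sum of $\max\{0,|T\cap V(K)|-\mu\}$ over the components $K$ of $G-X$. It starts at most $\tau$, never increases, and drops by at least $\mu$ in step (2). So step (2) occurs at most $\tau/\mu$ times. At the end, therefore,
\[\rho(X)\le16\mu\nu+2\tau/\mu+26\mu N.\]
Every allowable cycle meets both $X$ and $T$, so every $X$--$T$ separator is a hitting set. By Menger's theorem, $\tau\le\rho(X)$. The lemma follows since $2\tau/\mu\le\tau/2$.
\end{proof}

\begin{lemma}\label{lem:first}
Let $d\ge4$, and consider a marked family of $N>8d\nu$ gadgets. At least $N/2$ of them form a $(7\mu+32)d$-bounded layout of depth $0$ with at most $N/d$ cells.
\end{lemma}
\begin{proof}
Let $G_0$ be the union of the gadgets. Call a component of $G_0$ \emph{small} if it contains fewer than $d$ gadgets, and let $Y$ be the set of vertices of degree at least $7\mu+32$ in $G_0$. As long as possible, add to $G_0$ a path of $G-Y$ that joins a small component to another component and is internally disjoint from $G_0$, and update $Y$. Fewer than $N$ paths are added. So at the end $|Y|\le N/16$, and $G_0$ has maximum degree at most $7\mu+32$.

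Now a component of $G-Y$ that meets a small component of $G_0$ meets no other component of $G_0$. Apply Lemma~\ref{lem:sep} to a set consisting of one mark from the first arm of each gadget in a small component. It shows that there are at most $N/8+d\nu\le N/4$ such gadgets.

In each remaining component, take a spanning tree that contains a spanning tree of each of its gadgets, and distinguish one vertex per gadget. Split these trees by Lemma~\ref{lem:chop} with $D=d$, and use the pieces as cells. There are at most $N/d$ cells, each meeting at most $(7\mu+32)d$ distinguished vertices. At most $N/d\le N/4$ edges were deleted, so at most $N/4$ gadgets are split between cells. Keep all the others.
\end{proof}

\begin{lemma}\label{lem:deepen}
Let $\Delta\ge2$ and $d\ge1$. There is $\Delta'$, depending only on $\Delta$ and $d$, such that the following holds. Suppose that $n>96h\Delta\nu$ gadgets of a marked family form a $\Delta$-bounded layout of depth $i<r$. Then at least $2^{-h-8}n$ of them form a $\Delta'$-bounded layout of depth $i+1$ that has at most $n/d$ additional cells.
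\end{lemma}
\begin{proof}
We count marks separately for each arm, so there are $6\mu n$ of them. An \emph{escape} of a mark of $O$ is a path from that mark to a cell outside $L(O)$.

\begin{claim}\label{cl:lp}
The escapes can be given nonnegative weights of total at least $6\mu n-\mu n/4$, so that the escapes of each mark have total weight at most $1$, and those through each vertex have total weight at most $\kappa$.
\end{claim}
\begin{proof}
Suppose not. By linear programming duality there is $\omega:V(G)\to\mathbb R_{\ge0}$ with
\[\kappa\sum_v\omega(v)+\sum_x\bigl(1-\delta(x)\bigr)<6\mu n-\mu n/4.\]
Here $x$ ranges over the marks, the \emph{cost} of a path is the sum of $\omega$ over its vertices, and $\delta(x)$ is the minimum of $1$ and the costs of the escapes of $x$. Hence $\sum_v\omega(v)\le6\mu n/\kappa$ and $\sum_x\delta(x)>\mu n/4$. So more than $\mu n/8$ marks have $\delta(x)\ge1/48$. For some $j\in[6]$, the set $U$ of such marks in $j$-th arms has size at least $\mu n/48$.

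Put $\beta=1/144$. For a cell $F$, let $d_F(v)$ be the least cost of a path from $U\cap V(F)$ to $v$, or $\infty$ if there is none. Say that $F$ is \emph{near} $v$ if $d_F(v)-\omega(v)<\beta$.

If $\omega(v)<\beta$, then at most $h$ cells are near $v$. To see this, fix one such cell $F$, and let $x\in U\cap V(F)$ start a cheapest path to $v$. Every cell near $v$ is reached from $x$ at cost less than $3\beta=1/48$, so it belongs to the list of the gadget of $x$.

Choose $t\in(0,\beta)$ uniformly at random. Let $Y$ consist of the vertices $v$ such that $\omega(v)\ge\beta$, or $d_F(v)-\omega(v)<t\le d_F(v)$ for some cell $F$. Each $v$ lies in $Y$ with probability at most $h\omega(v)/\beta$. So we can fix $t$ with
\[|Y|\le864h\mu n/\kappa\le\mu n/192.\]

Suppose that a component of $G-Y$ contains a vertex of $U\cap V(F)$. By induction along paths from that vertex, $d_F(v)<t$ throughout the component. Thus $F$ is near each of its vertices, and the component meets $U$ in at most $h$ cells. It therefore contains at most $h\Delta\mu$ vertices of $U$. Lemma~\ref{lem:sep} gives $\mu n/48\le\mu n/96+h\Delta\mu\nu$, contrary to $n>96h\Delta\nu$.
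\end{proof}

By the claim, at least $n/2$ gadgets send weight at least $\mu/2$ from each of their six arms. Declare each cell a \emph{sink} independently with probability $1/2$, and consider one such gadget $O$. With probability at least $2^{-h}$, no cell of $L(O)$ is a sink. For each arm of $O$, consider the event that at least half of its weight ends in sinks. By symmetry it has probability at least $1/2$. These six events are increasing and depend only on cells outside $L(O)$. By Harris's inequality \cite{Har}, they all hold with probability at least $2^{-6}$.

So we can choose the sinks and a set $\cA$ of at least $2^{-h-7}n$ gadgets with two properties. No list of a gadget in $\cA$ contains a sink, and each arm of such a gadget sends weight at least $\mu/4=3\kappa$ to sinks. Dividing by $\kappa$ gives a flow of value at least $3$ from each of these arms to the sinks, with load at most $1$ on every vertex. By the integrality of maximum flows, there are pairwise disjoint paths to sinks, three from each arm of each gadget of $\cA$. Stop each path of a gadget $O$ at its first vertex in a cell outside $L(O)$. These are the legs of level $i+1$.

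It remains to update the cells. Consider a maximal subpath of a new leg of $O$ that avoids all cells. The vertex preceding it lies in a cell of $L(O)$, and we attach the subpath to that cell by the edge between them. The new legs are disjoint, so the cells remain disjoint trees, now of maximum degree at most $\Delta+1$.

Let $D=\max\{36\Delta,18d\}$. Call a cell \emph{heavy} if at least $D$ new legs end in it. By Lemma~\ref{lem:chop}, split each heavy cell into cells in which between $D$ and $(\Delta+1)D$ new legs end. There are $18|\cA|$ new legs, so this creates at most $18|\cA|/D\le n/d$ cells. Discard the gadgets outside $\cA$, and those whose old list contains a heavy cell. There are at most $18\Delta|\cA|/D\le|\cA|/2$ of the latter in $\cA$.

For a remaining gadget, the cells of its old list have only been enlarged, and its new targets are not among them. Its new legs lie in the cells of its old list, except for their last vertices. So \ref{L1}--\ref{L3} hold. The layout is $\Delta'$-bounded for $\Delta'=\Delta+(\Delta+1)D$.
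\end{proof}

\section{Proof of Theorem \ref{thm:structure}}\label{sec:proof}
\begin{proof}
Given $r$ and $d$, define $h$ and $\mu$ as in Section~\ref{sec:lemmas}, and put
\[\eta=2^{-(h+8)r-1},\qquad d'=(r+1)d/\eta,\qquad \Delta_0=(7\mu+32)d'.\]
For $0\le i<r$, let $\Delta_{i+1}\ge\Delta_i$ be the number that Lemma~\ref{lem:deepen} gives for $\Delta_i$ and $d'$. Finally, let
\[\Delta=\Delta_r,\qquad c'=96h\Delta/\eta,\qquad c=84\mu c'.\]
Note that $c'\ge8d'$ and $c'\ge1/\eta$.

By Lemma~\ref{lem:gadgets}, there is a marked family of $N$ gadgets with $\tau\le32\mu\nu+52\mu N$. If $N\le c'\nu$, then $\tau\le c\nu$, and the first outcome holds. So assume that $N>c'\nu$. Then $\tau\le84\mu N$.

Lemma~\ref{lem:first} gives a $\Delta_0$-bounded layout of depth $0$ with at least $N/2$ gadgets and at most $N/d'$ cells. Apply Lemma~\ref{lem:deepen} to it $r$ times, with $d'$ in place of $d$. Each application is valid, because the number of gadgets stays at least $\eta N>96h\Delta\nu$.

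We obtain a $\Delta$-bounded layout of depth $r$ with $n\ge\eta N\ge\tau/c$ gadgets. Its number of cells is at most $(r+1)N/d'=\eta N/d\le n/d$. This is the second outcome.
\end{proof}

\end{document}
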